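\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{On the Target Dimension of Toeplitz and Circulant\\ Johnson-Lindenstrauss Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Johnson-Lindenstrauss lemma, any $N$ points in $\R^n$ can be mapped into $m=\bigO(\eps^{-2}\lg N)$ dimensions with distortion $1\pm\eps$. Hinrichs and Vybíral suggested computing such a map in $\bigO(n\lg m)$ time, using random signs and a random Toeplitz matrix. Freksen and Larsen proved that this needs $m=\Omega(\min\{n/N,\eps^{-2}\lg^2N\})$, a bound that is void as soon as there are more points than coordinates. We determine the target dimension for all $n$ and $N$. For every fixed small $\eps$ and constant failure probability, it is
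\[
\Theta\Big(\min\big\{n,\ \lg N\cdot(\lg\min\{n,N\}+\lg\lg N\cdot\lg\lg\lg N)\big\}\Big).
\]
This improves both their lower bound and the upper bound of Krahmer, Mendelson and Rauhut. We also obtain the optimal dependence on the failure probability and, in a wide range, on $\eps$. The same proofs show that the number of rows a random Toeplitz matrix needs to be a restricted isometry of order $s$, at fixed small distortion, is $\Theta(s\lg n+s\lg s\lg\lg s)$ whenever this is less than $n$.
\end{abstract}

\section{Introduction}

High dimensional vectors are expensive to store and compare, and a common remedy is to replace them by shorter vectors with nearly the same geometry. This step appears, for example, in nearest-neighbour search~\cite{AC} and numerical linear algebra~\cite{Woo}, and it is closely tied to compressed sensing~\cite{KW}. It rests on the following result.

\begin{theorem}[Johnson and Lindenstrauss~\cite{JL}]
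For every $0<\eps<1/2$ and every set $X$ of $N$ points in $\R^n$, some map $f:X\to\R^m$ with $m=\bigO(\eps^{-2}\lg N)$ satisfies
\begin{equation}\label{eq:jl}
\big|\|f(x)-f(y)\|_2^2-\|x-y\|_2^2\big|\le\eps\|x-y\|_2^2\qquad\text{for all }x,y\in X.
\end{equation}
\end{theorem}

The bound on $m$ is optimal in almost the whole range of parameters~\cite{LN}. It is attained by $f(x)=m^{-1/2}Ax$, where $A$ has independent Gaussian or Rademacher (uniform $\pm1$) entries.

We write $\lg x=\max\{1,\log_2x\}$ and $[n]=\{1,\dots,n\}$, and we always assume $m\le n$. The notation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$. A vector is $s$-sparse if it has at most $s$ non-zero coordinates. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.

\subsection{Time Complexity}

A dense matrix takes $\bigO(nm)$ time to apply. Faster transforms use structured matrices, and for each of them one has to ask what the structure costs in target dimension.

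\paragraph*{Fast Johnson-Lindenstrauss Transform.}
Ailon and Chazelle~\cite{AC} reached the optimal dimension in $\bigO(n\lg n+\eps^{-2}\lg^3N)$ time; see \cite{AL,JPSSS} for later improvements and \cite{KN} for sparse inputs.

\paragraph*{Restricted Isometries.}
A matrix has the \emph{restricted isometry property} (RIP) of order $s$ and level $\eps$ if it preserves the squared norm of every $s$-sparse vector to within $1\pm\eps$. Krahmer and Ward~\cite{KW} showed that RIP of order $\bigO(\lg N)$, together with random column signs, gives~\eqref{eq:jl}. For subsampled Fourier and Hadamard matrices at fixed $\eps$, Burstein, Iosevich and Krause~\cite{BIK} recently proved that $\bigO(s\lg s\lg(n/s))$ rows suffice. This improves on \cite{Bou,HR} and matches the lower bound of~\cite{BLLMR} for Hadamard matrices.

\paragraph*{Toeplitz Matrices.}
Let $T$ be the $m\times n$ matrix with entries $T_{ij}=t_{j-i}$, where the $t_u$ are independent Rademachers. In the \emph{Toeplitz} case the indices $u$ are integers, and in the \emph{partial circulant} case they are residues modulo $n$. All our theorems hold in both cases. Let $D$ be a diagonal matrix with independent Rademacher entries $d_1,\dots,d_n$. Hinrichs and Vybíral~\cite{HV} introduced the transform
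\[
f(x)=m^{-1/2}\,TDx,
\]
which takes $\bigO(n\lg m)$ time to evaluate. We say that $f$ is \emph{$(N,\eps,\delta)$-JL} if, for every set $X$ of at most $N$ points, \eqref{eq:jl} fails with probability at most $\delta$. We say that $T$ is \emph{$(s,\eps,\delta)$-RIP} if $m^{-1/2}T$ has RIP of order $s$ and level $\eps$ with probability at least $1-\delta$.

Table~\ref{tab} lists the bounds we know of. The upper bound of Krahmer, Mendelson and Rauhut~\cite{KMR} comes from RIP with $\bigO(\eps^{-2}s\lg^2s\lg^2n)$ rows, and it applies to any fixed set of rows of a circulant matrix. The later work \cite{HPX,MRW} saves logarithms when the rows are sampled at random, which is a different distribution. Freksen and Larsen~\cite{FL} proved that preserving one vector with probability $1-\delta$ requires $m=\Omega(\eps^{-2}\lg^2(1/\delta))$. For $N$ vectors they obtained $m=\Omega(\min\{n/N,\eps^{-2}\lg^2N\})$. These results leave open whether the transform achieves the optimal dimension when $N\ge n$.

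\begin{table}[t]
\centering\small
\caption{Target dimension of the transform at constant failure probability.}\label{tab}
\begin{tabular}{llll}
\toprule
Type & Target dimension & Ref. & Notes\\
\midrule
Upper & $\bigO(\eps^{-2}\lg^3N)$ & \cite{HV} &\\
Upper & $\bigO(\eps^{-2}\lg^2N)$ & \cite{Vyb} & Gaussian, $N\ge n$\\
Upper & $\bigO(\eps^{-2}\lg N(\lg\lg N)^2\lg^2n)$ & \cite{KMR} &\\
Lower & $\Omega(\min\{n/N,\ \eps^{-2}\lg^2N\})$ & \cite{FL} &\\
Lower & $\Omega(\min\{n,\ \eps^{-2}\lg N\lg\min\{n,N\}\})$ & here &\\
Tight & $\Theta(\min\{n,\ \lg N(\lg\min\{n,N\}+\lg\lg N\lg\lg\lg N)\})$ & here & $\eps$ fixed\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Our Contribution.}
For $N\ge2$, put
\[
p=\lg(N/\delta),\qquad\lambda=\lg(\min\{n,N\}/\delta).
\]
Our lower bound assumes no relation between $n$ and $N$.

\begin{theorem}\label{thm:lower}
For every $\delta_0<1$ there is a $c>0$ with the following property. If $0<\eps\le c$, $0<\delta\le\delta_0$, $N/\delta\ge1/c$ and $f$ is $(N,\eps,\delta)$-JL, then
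\[
m\ge c\min\big\{n,\ \eps^{-2}p\lambda+\eps^{-1}p\lg p\lg\lg p\big\}.
\]
\end{theorem}

When $N\le n^{\bigO(1)}$, this replaces the term $n/N$ of~\cite{FL} by $n$. For $N=2$ and $m<cn$ it recovers their bound for one vector. For larger $N$ it shows that the transform still loses a factor of at least $\lg n$, until $m$ is proportional to $n$. Both terms of Theorem~\ref{thm:lower} reappear in our upper bound. Define
\[
L(s,\eps)=\lg(1/\eps)\cdot\lg(s/\eps)\cdot\lg(\eps^{-1}\lg s).
\]

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that for $0<\eps,\delta\le1/2$, the transform $f$ is $(N,\eps,\delta)$-JL whenever
\[
m\ge C\eps^{-2}p\,\min\{p,\ \lambda+L(p,\eps)\}.
\]
\end{theorem}

For fixed $\eps$ we have $L(p,\eps)=\Theta(\lg p\lg\lg p)$. Thus for fixed small $\eps$, all $n$, all $\delta\le1/2$ and all $N$ with $N/\delta$ above a constant, the least admissible $m$ (taken to be $n$ if there is none) is
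\[
\Theta\big(\min\{n,\ p(\lambda+\lg p\lg\lg p)\}\big).
\]
The two theorems also agree in their dependence on $\eps$ whenever $\lambda\gtrsim\min\{p,L(p,\eps)\}$, for instance if $N\le n^{\bigO(1)}$ or $\lg n\ge\lg^3(p/\eps)$. The answer is then $\Theta(\min\{n,\eps^{-2}p\lambda\})$ with universal constants. Outside this range we do not determine the dependence on $\eps$: our bounds differ by a factor of at most $\bigO(\eps^{-1}\lg(1/\eps))$.

We obtain the corresponding result for restricted isometries.

\begin{theorem}\label{thm:rip}
There are universal constants $c,C>0$ such that for $2\le s\le n$ and $0<\eps,\delta\le1/2$:
\begin{enumerate}
\item[(a)] If $\eps\le c$ and $T$ is $(s,\eps,\delta)$-RIP, then $m\ge c\min\{n,\ \eps^{-2}s\lg(n/\delta)+\eps^{-1}s\lg s\lg\lg s\}$.
\item[(b)] If $m\ge C\eps^{-2}s\,(\lg(n/\delta)+L(s,\eps))$, then $T$ is $(s,\eps,\delta)$-RIP.
\end{enumerate}
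\end{theorem}

So at fixed small $\eps$ and constant $\delta$, $\bigO(s\lg n)$ rows suffice for $s\le n^{1/\lg\lg n}$, but not for $s=n^\gamma$ with $0<\gamma<1$. Unlike~\cite{KMR}, our upper bound uses that the rows of $T$ are consecutive.

Several ideas come from earlier work. Short flat vectors and independent shifted copies are the hard instances of~\cite{FL}. The Bohr sets behind our second term play the role that subspaces play in~\cite{BLLMR}. The upper bound decouples and telescopes a quadratic form as in~\cite{KMR}, and it approximates Fourier coefficients to a relative accuracy as in \cite{Bou,HR}. From~\cite{BIK}, and the companion work described there, we take the idea of keeping one greedy approximation across all scales and charging its corrections to one potential. Our additions are an encoding in which many blocks of coordinates share the cost of naming a frequency (Lemma~\ref{lem:code}), and a bound that handles the approximation errors of all scales at once (Lemma~\ref{lem:res}).

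\section{Lower Bound for $N$ Vectors}\label{sec:lower}

For a unit vector $v$, let $\err(v)=\big|\|Tv\|_2^2/m-1\big|$. We first ignore $D$ and look for small families of sparse vectors in which some member is likely to have large error. Each of the next two lemmas accounts for one term of Theorem~\ref{thm:lower}. In them, $T$ is Toeplitz with as many columns as needed.

\begin{lemma}\label{lem:A}
There are universal constants $c_0,C_0>0$ such that for all positive integers $\sigma,k$ with $\sigma k\le\max\{1,m/C_0\}$:
\begin{enumerate}
\item[(a)] There is a family $\mathcal V$ of at most $2^{k+1}$ unit vectors, each $2\sigma$-sparse and supported on $[3m+8\cdot4^k]$, such that $\max_{v\in\mathcal V}\err(v)\ge c_0\sqrt{\sigma k/m}$ with probability at least $1/16$.
\item[(b)] There is a $2\sigma$-sparse unit vector $v$ supported on $[3m]$ such that $\err(v)\ge c_0\sqrt{\sigma k/m}$ with probability at least $2^{-k-5}$.
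\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:B}
Let $\eps$ be sufficiently small and $m\ge\eps^{-2}$. For some $\sigma\lesssim\eps m/(\lg m\lg\lg m)$ there is a family $\mathcal V$ of at most $2^\sigma$ unit vectors, each $2\sigma$-sparse and supported on $[m]$, such that $\max_{v\in\mathcal V}\err(v)>\eps$ with probability at least $1/16$.
\end{lemma}

We derive the lower bounds from these lemmas first.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Constants in this proof may depend on $\delta_0$. Choose an integer $R$ with $(15/16)^R<1-\delta_0$, and let $n_1=\lfloor n/(2R)\rfloor$. We may assume $m<cn$. For small $c$, this gives $m\le n/(10R)$ and makes $n$, $p$ and $\lambda$ larger than any prescribed constant. All vectors below involve fewer than $n$ consecutive variables $t_u$ in total, so the Toeplitz and circulant cases coincide.

Suppose that $\mathcal V$ consists of $2\sigma$-sparse unit vectors supported on $[n_1]$ and that $\max_{\mathcal V}\err>\eps$ with probability at least $1/16$. We claim that
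\begin{equation}\label{eq:size}
R\,4^\sigma|\mathcal V|\ge N.
\end{equation}
Shift $\mathcal V$ by $i(n_1+m)$ coordinates for $i=0,\dots,R-1$. The copies involve disjoint sets of variables, so with probability greater than $\delta_0$ some shifted vector $v$ has $\err(v)>\eps$. Let $X$ consist of $0$ and all vectors obtained from the shifted ones by changing signs of coordinates. Whatever $D$ is, $Dv\in X$ and $f(Dv)=m^{-1/2}Tv$, so the distance from $Dv$ to $0$ is not preserved. Hence $|X|>N$, which gives~\eqref{eq:size}.

\emph{The first term.} We show that all positive integers $\sigma\le p/8$ and $k\le\lambda/8$ satisfy
\begin{equation}\label{eq:claim}
\sigma k\le\max\{1,m/C_0\}\quad\Longrightarrow\quad c_0^2\sigma k\le\eps^2m.
\end{equation}
If not, Lemma~\ref{lem:A} applies with $c_0\sqrt{\sigma k/m}>\eps$. There are two cases.
\begin{itemize}
\item Suppose $1/\delta\le\min\{n,N\}$. Then $N$ is large, $4^\sigma\le N^{1/2}$ and $2^k\le\min\{n,N\}^{1/4}$. The family in part (a) is supported on $[n_1]$ and has $R4^\sigma|\mathcal V|\le2RN^{3/4}<N$, contradicting~\eqref{eq:size}.
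\item Suppose $1/\delta>\min\{n,N\}$. Then $\delta$ is small and $2^{-k}\ge\delta^{1/4}$. Take $v$ from part (b). If $N\ge1/\delta$, then $4^\sigma\le N^{1/2}$, and the set consisting of $0$ and the sign changes of $v$ fails with probability at least $\delta^{1/4}/32>\delta$. If $N<1/\delta$, then $Dv=v$ with probability at least $4^{-\sigma}\ge\delta^{1/2}$, so $\{0,v\}$ fails with probability at least $\delta^{3/4}/32>\delta$.
\end{itemize}
This proves~\eqref{eq:claim}. Now start from $\sigma=k=1$ and increase one parameter at a time by one. The product at most doubles, and $2\eps^2m/c_0^2\le m/C_0$ for small $\eps$. So the conclusion of~\eqref{eq:claim} at one step implies its hypothesis at the next. We end with $\eps^2m\ge c_0^2\lfloor p/8\rfloor\lfloor\lambda/8\rfloor$. In particular $m\ge\eps^{-2}p$.

\emph{The second term.} If $N<1/\delta$, then $\lambda\ge p/2$ and the first term dominates. Otherwise Lemma~\ref{lem:B} and~\eqref{eq:size} give
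\[
p\le2\lg N\lesssim\frac{\eps m}{\lg m\lg\lg m}\le\frac{\eps m}{\lg p\lg\lg p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rip}(a)]
Repeat the previous proof with $\delta_0=1/2$ and without sign changes. In place of~\eqref{eq:size}, the shifted copies now show that $2\sigma>s$. Implication~\eqref{eq:claim} holds for $\sigma\le s/2$ and $k\le\frac18\lg(n/\delta)$: use Lemma~\ref{lem:A}(a) if $1/\delta\le n$, and Lemma~\ref{lem:A}(b) otherwise. The same induction gives $m\gtrsim\eps^{-2}s\lg(n/\delta)$. Lemma~\ref{lem:B} then gives $s\lesssim\eps m/(\lg s\lg\lg s)$.
\end{proof}

To prove the lemmas we use three known facts about a vector $\tau$ of independent Rademachers.
\begin{enumerate}
\item[(F1)] \emph{Sudakov minoration}~\cite{Tal}. If $y_1,\dots,y_R$, with $R\ge2$, have pairwise Euclidean distances at least $a$ and $\|y_i\|_\infty\le b$, then $\E\max_i\ip{y_i}{\tau}\gtrsim\min\{a\sqrt{\lg R},\,a^2/b\}$.
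\item[(F2)] If $Z$ is a seminorm of $\tau$, then $\E Z^2\le2(\E Z)^2$~\cite{LO}. By Paley-Zygmund, $\Pr[Z\ge\E Z/2]\ge1/8$.
\item[(F3)] \emph{Hanson-Wright inequality}~\cite{RV}. For a matrix $A$ and $q\ge1$,
\[
\big\|\|A\tau\|_2^2-\|A\|_F^2\big\|_{L_q}\lesssim\sqrt q\,\|AA^\top\|_F+q\|A\|^2,\qquad
\Pr\big[\|A\tau\|_2<\tfrac12\|A\|_F\big]\le2e^{-\Omega(\|A\|_F^2/\|A\|^2)}.
\]
\end{enumerate}
We also use polarization: for orthogonal unit vectors $u$ and $v$,
\begin{equation}\label{eq:polar}
\max_\pm\err\big((u\pm v)/\sqrt2\big)\ge|\ip{Tu}{Tv}|/m.
\end{equation}

\subsection{Lower Bounding the Error with Shifts and Frequencies}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
If $m<C_0$, then $\sigma=k=1$. Take $v=(e_1+e_{m+1})/\sqrt2$. The number $\|Tv\|_2^2-m$ is a sum of $m$ independent signs, so $\err(v)\ge1/m$ with probability at least $1/2$. This suffices if $c_0\le C_0^{-1/2}$. From now on $m\ge C_0\sigma k$.

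We construct $2^k$ pairs $(u_\alpha,v_\alpha)$, where $u_\alpha$ is a unit vector supported on $[\sigma]$ and $v_\alpha$ is $u_\alpha$ shifted by at least $2m$. Their correlations $\rho_\alpha(h)=\sum_au_\alpha(a)v_\alpha(a+h)$ will satisfy
\begin{equation}\label{eq:sep}
\|\rho_\alpha-\rho_\beta\|_2\ge\sqrt\sigma/8\qquad(\alpha\ne\beta).
\end{equation}

\emph{Shifts.} For $0\le\alpha<2^k$, let $u_\alpha=\sigma^{-1/2}1_{[\sigma]}$ and shift it by $2m+2\sigma\alpha$. The $\rho_\alpha$ have disjoint supports of size less than $2\sigma$, and each sums to $\sigma$. So $\|\rho_\alpha\|_2^2\ge\sigma/2$, and~\eqref{eq:sep} follows.

\emph{Frequencies.} If $2^k\le\sigma/4$, we can instead take $u_\alpha(a)=\sqrt{2/\sigma}\cos(2\pi\alpha a/\sigma)$ for $a\in[\sigma]$ and $\alpha\in[2^k]$, and shift by $2m$. Summing a geometric series gives, for $|h|<\sigma$,
\[
\big|\rho_\alpha(2m+h)-(1-|h|/\sigma)\cos(2\pi\alpha h/\sigma)\big|\le\frac1{\sigma\sin(2\pi\alpha/\sigma)}\le\frac1{4\alpha}.
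\]
On $-\sigma/2<h\le\sigma/2$, two of these cosines have distance $\sqrt\sigma$. Hence $\|\rho_\alpha-\rho_\beta\|_2\ge\sqrt\sigma(\frac12-\frac14-\frac18)$.

The following argument applies to both constructions. Let $t=(t_j)_{j<\sigma}$ and $t'=(t_j)_{j>m}$, which are independent. Then
\[
\ip{Tu_\alpha}{Tv_\alpha}=\ip{B_\alpha t}{t'},\qquad B_\alpha(j',j)=\sum_{i=1}^mu_\alpha(j+i)\,v_\alpha(j'+i).
\]
Every row and column of $B_\alpha$ has $\ell_1$-norm at most $\|u_\alpha\|_1\|v_\alpha\|_1\le\sigma$. Therefore $\|B_\alpha\|\le\sigma$ and $\|B_\alpha t\|_\infty\le\sigma$. For $\sigma-m\le j\le0$, column $j$ of $B_\alpha$ is the whole sequence $\rho_\alpha(\cdot-j)$. So~\eqref{eq:sep} gives $\|B_\alpha-B_\beta\|_F^2\ge m\sigma/128$.

By (F3), the vectors $B_\alpha t$ have pairwise distances $\Omega(\sqrt{m\sigma})$, except with probability $4^ke^{-\Omega(m/\sigma)}$. This is at most $1/2$ for large $C_0$. For any such $t$, (F1) gives
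\[
\E_{t'}\max_\alpha|\ip{B_\alpha t}{t'}|\gtrsim\min\{\sqrt{m\sigma k},\,m\}=\sqrt{m\sigma k}.
\]
By (F2), $\max_\alpha|\ip{Tu_\alpha}{Tv_\alpha}|\ge c_0\sqrt{m\sigma k}$ with probability at least $1/16$.

For (a), let $\mathcal V=\{(u_\alpha\pm v_\alpha)/\sqrt2\}$ and apply~\eqref{eq:polar}. Use frequencies if $2^k\le\sigma/4$. Otherwise use shifts, which occupy at most $2m+2\sigma2^k\le2m+8\cdot4^k$ coordinates.

For (b), use shifts. The products $\ip{Tu_\alpha}{Tv_\alpha}$ are then identically distributed. By a union bound, $|\ip{Tu_0}{Tv_0}|\ge c_0\sqrt{m\sigma k}$ with probability at least $2^{-k-4}$. One of the two vectors $(u_0\pm v_0)/\sqrt2$ is as required.
\end{proof}

\subsection{Lower Bounding the Error with Bohr Sets}

A random sign sequence of length $m$ has Fourier coefficients that exceed their typical size by a factor of order $\sqrt{\lg m}$, as Salem and Zygmund showed~\cite{SZ}. We build a sparse vector that correlates with about $\lg\lg m$ of these frequencies at once. We then pass to error $\eps$ by splitting its support, as in the comparison of RIP constants of different orders in~\cite{NT}.

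\begin{proof}[Proof of Lemma~\ref{lem:B}]
Since $m\ge\eps^{-2}$, the number $m$ is large and $\eps m\ge\sqrt m$. For a large constant $C_1$, set
\[
w=\lfloor m/2\rfloor,\quad d=\lfloor\tfrac14\lg\lg m\rfloor,\quad K=\lfloor1/\eps\rfloor,\quad\sigma=\lceil C_1\eps m/(d\lg m)\rceil.
\]
Then $K\sigma$ is within a factor $2$ of $C_1m/(d\lg m)$. In particular $K\sigma\le w4^{-d}$. Write $\hat y(\xi)=\sum_ay_ae^{-2\pi\mathrm i\xi a/w}$. Fix disjoint sets $\Xi_1,\dots,\Xi_d$, each consisting of $\lceil\sqrt w\rceil$ integers in $(0,w/2)$.

Given $(\xi_1,\dots,\xi_d)\in\Xi_1\times\dots\times\Xi_d$, classify each $a\in[w]$ by the quadrants containing the $d$ numbers $e^{-2\pi\mathrm i\xi_la/w}$. Some class contains a set $S$ of size $K\sigma$, and then $|\widehat{1_S}(\xi_l)|\ge|S|/\sqrt2$ for every $l$. Split $S$ into $K$ parts of size $\sigma$, with normalized indicator vectors $y_1,\dots,y_K$. Put all $y_i$ and all $(y_i\pm y_j)/\sqrt2$ with $i<j$ into $\mathcal V$. Doing this for every tuple gives $|\mathcal V|\le w^dK^2\le m^{d+1}\le2^\sigma$.

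Let $\tau_j=t_{-j}$ for $0\le j<w$. The vectors $(\cos(2\pi\xi j/w))_j$ with $\xi\in\Xi_l$ have pairwise distance $\sqrt w$ and entries in $[-1,1]$. By (F1), the seminorm $\sum_l\max_{\xi\in\Xi_l}|\hat\tau(\xi)|$ has expectation $\Omega(d\sqrt{w\lg w})$. By (F2) and Cauchy-Schwarz, with probability at least $1/8$ some tuple has $\sum_l|\hat\tau(\xi_l)|^2\gtrsim dw\lg w$. Let $S$ be its set. The convolution $\tau*1_S$ is supported on $[2w-1]\subseteq[m]$, and Parseval's identity on $\Z_{2w}$ gives
\[
\|\tau*1_S\|_2^2\ge\frac1{2w}\sum_l|\hat\tau(\xi_l)|^2\,|\widehat{1_S}(\xi_l)|^2\gtrsim|S|^2d\lg m.
\]
For large $C_1$, the left side therefore exceeds $2m|S|$. The difference $T1_S-\tau*1_S$ is linear in the variables $t_u$ outside $\tau$, so it is symmetric given $\tau$. Hence with probability at least $1/16$, one of the sets $S$ has $\|T1_S\|_2^2>2m|S|$.

If every member of $\mathcal V$ had error at most $\eps$, then~\eqref{eq:polar} would give
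\[
\|T1_S\|_2^2=\sigma\Big\|\sum_iTy_i\Big\|_2^2\le\sigma(Km+K^2\eps m)\le2m|S|,
\]
a contradiction.
\end{proof}

\section{Upper Bound for $N$ Vectors}

The two terms in the minimum of Theorem~\ref{thm:upper} have separate proofs. The second follows from Theorem~\ref{thm:rip}(b). The first is the bound of Vybíral~\cite{Vyb}. Since his statement assumes Gaussian entries and $N\ge n$, we include a proof for our setting.

\begin{lemma}\label{lem:one}
If $x$ is a unit vector, $q\ge2$ is even and $m\ge q^2$, then $\big\|\|TDx\|_2^2-m\big\|_{L_q}\lesssim q\sqrt m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose $m\ge C\eps^{-2}p^2$. By Lemma~\ref{lem:one} with $q=2\lceil p\rceil$ and Markov's inequality, each distance fails with probability at most $2^{-q}\le\delta/N^2$, and a union bound finishes the proof.

Otherwise the minimum is its second term and $\lambda=\lg(n/\delta)$. Krahmer and Ward~\cite[Theorem~3.1]{KW} proved that if $\Phi$ has RIP of order $s\ge40\ln(4N'/\eta)$ and level $\eps/4$, then $\Phi D$ preserves the squared norms of any $N'$ given vectors to within $1\pm\eps$ with probability at least $1-\eta$. Take $N'=N^2$ and $\eta=\delta/2$, so that we can choose $s=\Theta(p)$. By Theorem~\ref{thm:rip}(b), $T$ is $(s,\eps/4,\delta/2)$-RIP.
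\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Write $TDx=At$ with $A=\sum_ad_ax_aE_a$, where the $0/1$ matrix $E_a$ maps $t$ to column $a$ of $T$. Each $E_a$ has at most one $1$ in every row and column, so $0\le\tr(E_{a_1}E_{a_2}^\top\cdots E_{a_{2k-1}}E_{a_{2k}}^\top)\le m$. All expectations $\E\prod_id_{a_i}x_{a_i}$ are non-negative. Hence
\[
\E\tr(AA^\top)^k\le m\,\E\Big(\sum_ad_ax_a\Big)^{2k}\le m(2k)^k.
\]
The eigenvalues $\mu_i$ of $AA^\top$ sum to $m$, so Jensen's inequality gives $(\sum_i\mu_i^2/m)^{q/2}\le\sum_i\mu_i^{q/2+1}/m$. Thus $\|AA^\top\|_F$ has $L_q$-norm $\bigO(\sqrt{mq})$. Moreover $\|A\|^2$ has $L_q$-norm at most $2qm^{1/q}=2q^{1+2/q}(m/q^2)^{1/q}\lesssim\sqrt m$. Now apply (F3) conditionally on $D$.
\end{proof}

\section{Upper Bound for Sparse Vectors}

It remains to prove Theorem~\ref{thm:rip}(b). In the Toeplitz case, extend $x$ to $\Z$ by zeros and let $I=\Z$. In the circulant case, extend $x$ periodically and let $I=\{0,\dots,n-1\}$. For $i\in\Z$ put $Y_i(x)=\sum_{u\in I}t_ux_{u+i}$, so that $Tx=(Y_i(x))_{i\in[m]}$. For a finitely supported $\phi:\Z\to\R$, define
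\[
Q(\phi)=\sup_x\Big|\sum_i\phi(i)\big(Y_i(x)^2-1\big)\Big|,
\]
where $x$ ranges over the $s$-sparse unit vectors. This is a seminorm in $\phi$, and translating $\phi$ does not change its distribution. We must show that $Q(1_{[m]})\le\eps m$ with probability at least $1-\delta$.

We build $1_{[m]}$ from the triangles $\Lambda_h(i)=\max\{0,1-|i|/h\}$, whose Fourier transforms are non-negative.

\begin{lemma}\label{lem:tri}
Let $q\ge1$, let $\ell$ be a positive integer and let $\Gamma_0^2=s\,(q+\lg n+\ell\lg m\lg(m/s))$. For all integers $h$ with $6s\le h\le m$,
\[
\|Q(\Lambda_h)\|_{L_q}\lesssim(\Gamma_0+2^{-\ell}\sqrt h)(\Gamma_0+\sqrt h).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rip}(b)]
Take $q=\lg(1/\delta)$ and $\ell=\lceil\lg(C_2/\eps)\rceil$ for a large constant $C_2$. Write $m=K\eps^{-2}sL(s,\eps)$, where $K\ge C$. Then $\lg m\lesssim\lg K\lg(s/\eps)$ and $\lg(m/s)\lesssim\lg K\lg(\eps^{-1}\lg s)$. It follows that
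\[
\Gamma_0^2\lesssim\eps^2m\,\big(1/C+(\lg K)^2/K\big).
\]
Once $C_2$ is fixed, we can thus make $\Gamma_0/(\eps\sqrt m)$ as small as we like by increasing $C$. Let $h_0\le m$ be the power of two in $[6\Gamma_0^2,12\Gamma_0^2)$.

Let $\phi_h$ agree with $1_{[m]}$ on $h\Z$ and be linear in between. It vanishes for $h>m$. The difference $\phi_h-\phi_{2h}$ is a combination of at most two translates of $\Lambda_h$, one near each end of $[m]$, with coefficients in $[-1,1]$.

The difference $1_{[m]}-\phi_{h_0}$ is bounded by $1$ and supported on two cells of the grid $h_0\Z$. Its absolute value is therefore at most a sum $\chi$ of four translates of $\Lambda_{h_0}$. Since $|Y_i^2-1|\le(Y_i^2-1)+2$, we get $Q(1_{[m]}-\phi_{h_0})\le Q(\chi)+8h_0$. Summing Lemma~\ref{lem:tri} over the powers of two $h\in[h_0,m]$ yields
\[
\|Q(1_{[m]})\|_{L_q}\lesssim h_0+\sum_h\big(\Gamma_0\sqrt h+2^{-\ell}h\big)\lesssim\Gamma_0\sqrt m+2^{-\ell}m.
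\]
For large $C_2$ and then large $C$, the left side is at most $\eps m/2$. Markov's inequality gives $\Pr[Q(1_{[m]})>\eps m]\le2^{-q}=\delta$.
\end{proof}

\subsection{Passing to a Gaussian Model}

Fix positive integers $B$, $M$ and $s\le M/2$. Let $\mathcal X$ be the set of real arrays $x=(x_1,\dots,x_B)$ with \emph{blocks} $x_b\in\R^{\Z_M}$, at most $s$ non-zero entries in total, and $\|x\|_2\le1$.

A \emph{spectrum} is a map $z:\Z_M\to\C^B$. We write $|z(\xi)|$ for the Euclidean norm of $z(\xi)$, and $\|z\|_\infty=\max_\xi|z(\xi)|$. The spectrum of $x\in\mathcal X$ is given by $\hat x(\xi)_b=\sum_vx_b(v)e^{-2\pi\mathrm i\xi v/M}$. It satisfies
\[
\|\hat x\|_\infty\le\sqrt s,\qquad\sum_\xi|\hat x(\xi)|^2\le M.
\]
For spectra $E$ and $z$, define $E\cdot z\in\C^{\Z_M}$ by $(E\cdot z)(\xi)=\sum_bE(\xi)_bz(\xi)_b$. Note that $\|E\cdot z\|_2\le\|E\|_F\|z\|_\infty$. Let $G$ and $G'$ be spectra all of whose entries are independent standard complex Gaussians.

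\begin{lemma}\label{lem:gauss}
Let $P$ be a symmetric $M\times M$ matrix with non-negative entries and $\|P\|\le1$. Let $q\ge1$, let $\ell$ be a positive integer and let $\Gamma^2=s\,(q+\lg(BM)+\ell\lg M\lg(M/s))$. Then
\[
\Big\|\sup_{x\in\mathcal X}\big|\ip{P(G\cdot\hat x)}{G'\cdot\hat x}\big|\Big\|_{L_q}\lesssim(\Gamma+2^{-\ell}\sqrt M)(\Gamma+\sqrt M).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
The decoupling inequality \cite[Theorem~2.4]{KMR} says that for any set of matrices $A$ and an independent copy $t'$ of $t$, the $L_q$-norm of $\sup_A|\sum_{u\ne v}t_ut_vA_{uv}|$ is at most four times that of $\sup_A|\sum_{u,v}t_ut'_vA_{uv}|$. The diagonal part of $Y_i(x)^2$ equals $1$. So, with $Y'$ defined from $t'$,
\begin{equation}\label{eq:dec}
\|Q(\Lambda_h)\|_{L_q}\le4\Big\|\sup_x\Big|\sum_i\Lambda_h(i)Y_i(x)Y_i'(x)\Big|\Big\|_{L_q}.
\end{equation}

At most $n+2h$ consecutive indices $u\in I$ occur here. Cut them into consecutive intervals $U_1,\dots,U_B$ of length $h$, the last possibly shorter, so that $B\le3n$. Let $M=3h$. Given $x$, define $\tilde x_b\in\R^{\Z_M}$ by $\tilde x_b(a\bmod M)=x_a$ for all $a=u+i$ with $u\in U_b$ and $|i|<h$, and set its other entries to zero. Each integer $a$ is used by at most three blocks. In the circulant case, the integers used lie within three periods. So $\tilde x$ has at most $9s\le M/2$ non-zero entries and $\|\tilde x\|_2\le3$.

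Take independent standard complex Gaussians $\gamma_{b,v}$ for $b\in[B]$ and $v\in\Z_M$. For $u\in U_b$, realize $t_u$ as the sign of $\re\gamma_{b,u\bmod M}$. Given $t$, this Gaussian has mean $t_u/\sqrt\pi$, and the unused Gaussians have mean zero. Hence
\[
Z_i=\sum_{b}\sum_{v\in\Z_M}\gamma_{b,v}\,\tilde x_b(v+i)\qquad(i\in\Z_M)
\]
satisfies $Y_i(x)=\sqrt\pi\,\E[Z_i\mid t]$ for $|i|<h$. Define $Z'$ independently in the same way for $t'$. By Jensen's inequality, we may replace $Y_iY_i'$ in~\eqref{eq:dec} by $\pi Z_i\overline{Z_i'}$.

Let $\mathcal F$ be the unitary Fourier transform on $\Z_M$. Then $\mathcal FZ=G\cdot\hat{\tilde x}$, where the entries $G(\xi)_b=M^{-1/2}\sum_v\gamma_{b,v}e^{2\pi\mathrm i\xi v/M}$ are again independent standard complex Gaussians. Moreover,
\[
\sum_i\Lambda_h(i)Z_i\overline{Z_i'}=\ip{P\mathcal FZ}{\mathcal FZ'},\qquad P=\mathcal F\operatorname{diag}(\Lambda_h)\mathcal F^*.
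\]
We have $\|P\|=1$. The entries of $MP$ are values of the Fejér kernel, so $P$ is symmetric and non-negative. Apply Lemma~\ref{lem:gauss} to the arrays $\tilde x/3$, with sparsity $9s$. Since $M\le3m\le3n$, we have $\Gamma\lesssim\Gamma_0$.
\end{proof}

\subsection{Upper Bounding the Gaussian Model}

Let $r_j=2^{-j}\sqrt s$ and $J=\lceil\frac12\lg M\rceil$. The proof of Lemma~\ref{lem:gauss} is a union bound over short descriptions of $\hat x$. These are constructed in Section~\ref{sec:code}.

\begin{lemma}\label{lem:code}
Every $x\in\mathcal X$ can be assigned non-empty bit strings $\omega_1,\dots,\omega_J$ and spectra $z_1,\dots,z_J$ such that:
\begin{enumerate}
\item[(i)] A decoder that does not depend on $x$ recovers $j$, $\omega_1,\dots,\omega_j$ and $z_1,\dots,z_j$ from $\omega_j$.
\item[(ii)] $\|\hat x-z_j\|_\infty\le r_j$.
\item[(iii)] The lengths satisfy $r_j\sqrt{|\omega_j|}\le\alpha_j+\beta_j$ for non-negative numbers $\alpha_j,\beta_j$, depending on $x$, with
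\[
\sum_j\alpha_j\lesssim\sqrt{s\lg(BM)},\qquad\sum_j\beta_j^2\lesssim s\lg M\lg(M/s).
\]
\end{enumerate}
\end{lemma}

We call the strings that occur as some $\omega_j$ \emph{codes}, and put $H_j=2|\omega_j|+q$. The sum of $e^{-2|\omega|-q}$ over all non-empty strings is at most $e^{-q}$. So we can allow each code a failure probability of $e^{-H_j}$.

\paragraph*{Truncation.}
We refine each frequency for only $\ell$ rounds after it first becomes large. Let $\tau(\xi)$ be the first $j\in[J]$ with $|z_j(\xi)|\ge2r_j$, or $\infty$ if there is none. For $0\le j\le J$, define
\[
w_j(\xi)=\begin{cases}0&\text{if }j<\tau(\xi),\\ z_{\min\{j,\tau(\xi)+\ell\}}(\xi)&\text{otherwise.}\end{cases}
\]
For $j\in[J]$, let $\Delta_j=w_j-w_{j-1}$ and
\[
A_j=\{\xi:\tau(\xi)\le j\le\tau(\xi)+\ell\},\qquad F_j=\{\xi:\min\{\tau(\xi)+\ell,J\}=j\}.
\]
The code $\omega_j$ determines $w_i$, $A_i$ and $F_i$ for all $i\le j$, as well as $\tau$ on $A_j$. The sets $F_j$ partition $\Z_M$, and $w_J=w_j$ on $F_j$.

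If $j\le\tau(\xi)+\ell$, then $|\hat x(\xi)-w_j(\xi)|\le3r_j$. Hence $\Delta_j$, which is supported on $A_j$, has $\|\Delta_j\|_\infty\le9r_j$. Also $|\hat x(\xi)|\ge r_{\tau(\xi)}$, where $r_\infty=0$. Together with $Mr_J^2\le s$, this gives
\begin{equation}\label{eq:mass}
\sum_\xi r_{\tau(\xi)}^2\le M,\qquad\sum_jr_j^2|F_j|\le4^{-\ell}M+s.
\end{equation}
Each $\xi$ lies in at most $\ell+1$ of the sets $A_j$. Using (iii), with Cauchy-Schwarz for the $\beta_j$, we obtain for every vector $V$
\begin{equation}\label{eq:key}
\sum_jr_j\sqrt{H_j}\,\|1_{A_j}V\|_2\lesssim\Gamma\|V\|_2,\qquad\text{and}\qquad\sum_jr_j^2H_j\lesssim\Gamma^2.
\end{equation}

Let $W=\sum_j|G\cdot\Delta_j|$, with absolute values taken coordinatewise. We need two estimates, each holding for all $x\in\mathcal X$ simultaneously.

\begin{lemma}\label{lem:env}
With probability at least $1-e^{-q}$, $\|W\|_2\lesssim\Gamma+\sqrt M$.
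\end{lemma}

\begin{lemma}\label{lem:res}
With probability at least $1-e^{-q}$, $\|G\cdot(\hat x-w_J)\|_2\lesssim\Gamma+2^{-\ell}\sqrt M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Define $W'$ from $G'$, and assume that both estimates hold for $G$ and for $G'$. Replacing $\hat x$ by $w_J$ then changes the form by $\bigO((\Gamma+2^{-\ell}\sqrt M)(\Gamma+\sqrt M))$. Next,
\[
\ip{P(G\cdot w_J)}{G'\cdot w_J}=\sum_j\ip{G\cdot\Delta_j}{P(G'\cdot w_j)}+\sum_j\ip{P(G\cdot w_{j-1})}{G'\cdot\Delta_j}.
\]
Fix a code $\omega_j$ and condition on $G'$. The $j$'th term of the first sum is a centred complex Gaussian. Except with probability $e^{-H_j}$, its modulus is at most
\[
9r_j\sqrt{H_j}\,\|1_{A_j}P(G'\cdot w_j)\|_2.
\]
Assume this for all codes. Since $P$ is non-negative, $|P(G'\cdot w_j)|\le PW'$ coordinatewise. By~\eqref{eq:key}, the first sum is $\bigO(\Gamma\|W'\|_2)$. In the same way, the second is $\bigO(\Gamma\|W\|_2)$.

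So the supremum obeys the claimed bound with probability at least $1-6e^{-q}$. Replacing $q$ by $Kq$, for $K\ge1$, multiplies this bound by at most $K$ and lowers the failure probability to $6e^{-Kq}$. Integrating over $K$ gives the bound in $L_q$.
\end{proof}

Both remaining estimates use Gaussian concentration~\cite{Led} in the following form. If a closed set has standard Gaussian measure at least $1/4$ and $H\ge1$, then a standard Gaussian vector is within distance $4\sqrt H$ of the set, except with probability $e^{-H}$.

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Fix a code $\omega_j$. By Markov's inequality, the spectra $E$ with
\[
\sum_{\xi\in A_j}2^{j-\tau(\xi)}|(E\cdot\Delta_j)(\xi)|^2\le2(9r_j)^2\sum_{\xi\in A_j}2^{j-\tau(\xi)}
\]
have Gaussian measure at least $1/2$. Except with probability $e^{-H_j}$, one of them has $\|G-E\|_F\le4\sqrt{H_j}$. Assume this for all codes. Write $G\cdot\Delta_j=u_j+v_j$ with $u_j=E\cdot\Delta_j$. Both parts are supported on $A_j$, and $\|v_j\|_2\lesssim r_j\sqrt{H_j}$.

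Testing against unit vectors $V$ in~\eqref{eq:key} shows that $\|\sum_j|v_j|\|_2\lesssim\Gamma$. Cauchy-Schwarz at each frequency and~\eqref{eq:mass} give
\[
\Big\|\sum_j|u_j|\Big\|_2^2\le2\sum_j\sum_{\xi\in A_j}2^{j-\tau(\xi)}|u_j(\xi)|^2\lesssim\sum_\xi\sum_{j\ge\tau(\xi)}2^{j-\tau(\xi)}r_j^2\lesssim M.\qedhere
\]
\end{proof}

A separate estimate of the error on each $F_j$ would cost $s\lg(BM)$ in squared norm for every $j$. To pay this only once, we move $G$ on $F_1,F_2,\dots$ in turn to a nearby point that keeps a potential small. This is in the spirit of Marton's sequential coupling~\cite{Mar}.

\begin{proof}[Proof of Lemma~\ref{lem:res}]
\emph{Test vectors.} For every $F\subseteq\Z_M$, fix a $1/2$-net $\mathcal N(F)$ of the unit sphere of $\C^F$ with at most $25^{|F|}$ points, and let $\mathcal N(\emptyset)=\{0\}$. A \emph{node} of depth $j$ consists of a code $\omega_j$ and, for each $i\le j$, a number $\mu_i>0$ with $J\mu_i^2\in[J]$ and a vector $\psi_i\in\mu_i\mathcal N(F_i)$. Its parent consists of $\omega_{j-1}$ and the choices for $i<j$. Put
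\[
H_j'=H_j+j\ln J+4\sum_{i\le j}|F_i|.
\]
The sum of $e^{-H_j'}$ over all nodes is at most $e^{-q}$. Along the codes of any $x$, \eqref{eq:mass} and~\eqref{eq:key} give
\begin{equation}\label{eq:Hprime}
\sum_jr_j^2H_j'\lesssim\Gamma^2+4^{-\ell}M.
\end{equation}

\emph{The potential.} Let $\theta=\sqrt{\lg(BM)}$, and for a real array $V$ let $\Phi(V)=\sum_{b,v}\cosh(\theta V_b(v))$. To each node of depth $j$ we attach a random real array $V_j$ that depends only on the restriction of $G$ to $F_1\cup\dots\cup F_j$. We start with $V_0=0$.

Consider a node of depth $j$ whose parent has the array $V_{j-1}$. For a spectrum $E$ supported on $F_j$, let $S_j(E)$ be the real array with $\ip{S_j(E)}{y}=\re\ip{E\cdot\hat y}{\psi_j}$ for all real arrays $y$. Let $\mathcal A$ be the closed convex set of those $E$ for which
\begin{equation}\label{eq:good}
\Phi(V_{j-1}+S_j(E))\le4e^{\theta^2\mu_j^2}\,\Phi(V_{j-1})\qquad\text{and}\qquad\re\ip{E\cdot w_j}{\psi_j}\ge0.
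\end{equation}
If $E$ is standard Gaussian on $F_j$, then every entry of $S_j(E)$ is a centred Gaussian of variance at most $\mu_j^2/2$. By Markov's inequality, the first condition fails with probability at most $1/4$. The second fails with probability at most $1/2$. So $\mathcal A$ has measure at least $1/4$.

Let $E_j$ be the point of $\mathcal A$ nearest to $1_{F_j}G$, and set $V_j=V_{j-1}+S_j(E_j)$. For a fixed node, $1_{F_j}G$ is independent of $V_{j-1}$, because the sets $F_i$ are disjoint. Therefore, with probability at least $1-e^{-q}$, every node satisfies
\[
\|1_{F_j}G-E_j\|_F\le4\sqrt{H_j'}.
\]

\emph{The estimate.} Assume this event, take any $x$, and let $g=G\cdot(\hat x-w_J)$, which we may assume is non-zero. Round $\|1_{F_j}g\|_2^2/\|g\|_2^2$ up to a positive multiple $\mu_j^2$ of $1/J$, so that $\sum_j\mu_j^2\le2$. Choose $\psi_j\in\mu_j\mathcal N(F_j)$ with $\re\ip{g}{\psi_j}\ge\mu_j\|1_{F_j}g\|_2/2$. Together with the codes of $x$, these choices form a path of nodes. Along it,
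\begin{align*}
\tfrac12\|g\|_2\le\sum_j\re\ip{g}{\psi_j}
&=\sum_j\re\ip{(1_{F_j}G-E_j)\cdot(\hat x-w_j)}{\psi_j}+\ip{V_J}{x}-\sum_j\re\ip{E_j\cdot w_j}{\psi_j}\\
&\le12\sum_j\mu_jr_j\sqrt{H_j'}+\sqrt s\,\max_{b,v}|(V_J)_b(v)|.
\end{align*}
Here we used $|\hat x-w_j|\le3r_j$ on $F_j$, the bound $\|x\|_1\le\sqrt s$, and the second condition in~\eqref{eq:good}. By Cauchy-Schwarz and~\eqref{eq:Hprime}, the sum is $\bigO(\Gamma+2^{-\ell}\sqrt M)$. The first condition in~\eqref{eq:good} gives $\Phi(V_J)\le BM\,4^Je^{2\theta^2}$. Since $J\lesssim\lg M$, every entry of $V_J$ is $\bigO(\sqrt{\lg(BM)})$, and the last term is $\bigO(\Gamma)$.
\end{proof}

\subsection{Encoding a Sparse Vector}\label{sec:code}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Relabel the non-zero blocks of $x$ as $x_1,\dots,x_K$, in order of non-increasing Euclidean norm. Let $s_b$ be the number of non-zero entries of $x_b$, and let $\nu_b$ be $\|x_b\|_2$ rounded up to a multiple of $s^{-1/2}$. The $\nu_b$ are non-increasing, and $\|\nu\|_2\le2$ because $K\le s$. Let
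\[
\zeta_k=\Big(\sum_{b>k}s_b\nu_b^2\Big)^{1/2},
\]
and let $k_j$ be the least $k\ge0$ with $\zeta_k\le r_j/2$. The blocks after the first $k_j$ contribute at most $r_j^2/4$ to each $|\hat x(\xi)|^2$.

We approximate each block with the $p$-norm update from online learning~\cite{GLS}. For $\theta\in\R^{\Z_M}$, put
\[
\kappa_b=2+\ln(M/s_b),\qquad\|\theta\|_{(b)}=\Big(\frac1M\sum_v|\theta(v)|^{\kappa_b}\Big)^{1/\kappa_b},\qquad\Psi_b(\theta)=\tfrac12\|\theta\|_{(b)}^2.
\]
The function $\Psi_b$ is continuously differentiable. Away from the origin, Hölder's inequality bounds its second derivative in direction $\phi$ by $(\kappa_b-1)\|\phi\|_{(b)}^2$. Hence
\begin{equation}\label{eq:smooth}
\Psi_b(\theta+\phi)\le\Psi_b(\theta)+\ip{\nabla\Psi_b(\theta)}{\phi}+\tfrac12\kappa_b\|\phi\|_{(b)}^2.
\end{equation}
Once block $b$ has been opened, it has a state $\theta_b$, initially $0$, and an approximation $y_b=\nabla\Psi_b(\theta_b)$. Unopened blocks are approximated by $0$. A \emph{wave} is one of the functions $v\mapsto\cos(2\pi\xi v/M)$ and $v\mapsto\sin(2\pi\xi v/M)$ with $\xi\in\Z_M$.

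\paragraph*{Encoding.}
The encoder writes instructions of three types, each beginning with a two-bit tag. For $j=1,\dots,J$, it sets $\rho=r_j/16$ and does the following.
\begin{enumerate}
\item For each unopened $b\le k_j$, in order, write \textsf{open}, the original position of the block, $s_b$ and $\nu_b$. This takes $\bigO(\lg(BM))$ bits per block.
\item While there is a wave $\chi$ whose errors $\eta_b=\ip{\chi}{x_b-y_b}$ satisfy $\sum_{b\le k_j}\eta_b^2>r_j^2/4$, make a correction:
\begin{enumerate}
\item For $b\le k_j$, let $a_b$ be $\eta_b/(\rho\nu_b)$ rounded to an integer towards zero.
\item Let $R$ be the largest number in $\{0,\dots,k_j\}$ with $\sum_{b\le R}a_b^2\ge R$.
\item Write \textsf{correct} and the name of $\chi$, followed by $R$ and $a_1,\dots,a_R$ in signed unary. By the choice of $R$, this takes $\bigO(\lg M+\sum_{b\le R}a_b^2)$ bits.
\item For each $b\le R$, add $(a_b\rho\nu_b/\kappa_b)\chi$ to $\theta_b$.
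\end{enumerate}
\item Write \textsf{end}. Let $\omega_j$ be everything written so far, and let $z_j$ be the spectrum of the current approximation.
\end{enumerate}

\paragraph*{Decoding.}
The instructions are self-delimiting and contain all the data that enter the updates. The decoder counts the \textsf{end} tags and replays the updates, which proves (i). When round $j$ ends, the cosine errors, the sine errors and the unopened blocks each contribute at most $r_j^2/4$ to $|\hat x(\xi)-z_j(\xi)|^2$. This proves (ii), provided that the rounds terminate, which we show next.

\paragraph*{Cost of the Corrections.}
In any correction, the triangle inequality gives $(\sum_{b\le k_j}a_b^2\nu_b^2)^{1/2}\ge\|\eta\|_2/\rho-\|\nu\|_2\ge6$. By the maximality of $R$, we have $\sum_{R<b\le R'}(a_b^2-1)<0$ for all $R'$ with $R<R'\le k_j$. As the $\nu_b$ are non-increasing, summation by parts gives $\sum_{R<b\le k_j}a_b^2\nu_b^2\le\|\nu\|_2^2\le4$. Therefore
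\begin{equation}\label{eq:progress}
\sum_{b\le R}a_b^2\nu_b^2\ge1.
\end{equation}
From here on, set $a_b=0$ for $b>R$.

Consider the potential $\Psi_b(\theta_b)-\ip{\theta_b}{x_b}$, which starts at $0$. Rounding towards zero ensures $a_b\eta_b\ge a_b^2\rho\nu_b$, and $\|\chi\|_{(b)}\le1$. So by~\eqref{eq:smooth}, a correction lowers the potential by at least $(a_b\rho\nu_b)^2/(2\kappa_b)$. On the other hand, Hölder's inequality on the support of $x_b$ gives
\[
|\ip{\theta}{x_b}|\le\nu_b\sqrt{s_b}\,(M/s_b)^{1/\kappa_b}\|\theta\|_{(b)}\le e\,\nu_b\sqrt{s_b}\,\|\theta\|_{(b)},
\]
so the potential never drops below $-e^2\nu_b^2s_b/2$. Summing over the corrections of all rounds, we get $\sum_{\rm corr}\rho^2a_b^2\le e^2\kappa_bs_b$ for every $b$.

We use this twice. Summing over $b$ gives
\[
\sum_{\rm corr}\rho^2\sum_ba_b^2\lesssim s\lg M.
\]
Summing with weights $\nu_b^2$, and using~\eqref{eq:progress} and $\kappa_bs_b\le s(2+\ln(M/s))$, gives
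\[
\sum_{\rm corr}\rho^2\le e^2\sum_b\nu_b^2\kappa_bs_b\lesssim s\lg(M/s).
\]
In particular, every round terminates. Let $h_j$ be the number of bits spent on corrections in round $j$. The last two bounds show that $\sum_jr_j^2h_j\lesssim s\lg M\lg(M/s)$. Put $\beta_j=r_j(\sum_{i\le j}h_i)^{1/2}$. Then $\sum_j\beta_j^2\le\frac43\sum_jr_j^2h_j$, as required.

\paragraph*{Cost of Opening Blocks.}
The other instructions in $\omega_j$ take $\bigO(j+k_j\lg(BM))$ bits, so we can take $\alpha_j=\bigO(r_j\sqrt j+r_j\sqrt{k_j\lg(BM)})$. It remains to show that $\sum_jr_j\sqrt{k_j}\lesssim\sqrt s$.

If $2^i\le k_j<2^{i+1}$, then $r_j<2\zeta_{2^i-1}$. The values $r_j$ of all such rounds therefore sum to at most $4\zeta_{2^i-1}$. With $n_l=\sum_{2^l\le b<2^{l+1}}s_b$, we have $\zeta_{2^i-1}\le\sum_{l\ge i}\nu_{2^l}\sqrt{n_l}$, where $s_b=\nu_b=0$ for $b>K$. Consequently
\[
\sum_jr_j\sqrt{k_j}\lesssim\sum_i2^{i/2}\sum_{l\ge i}\nu_{2^l}\sqrt{n_l}\lesssim\sum_l2^{l/2}\nu_{2^l}\sqrt{n_l}\le\Big(\sum_l2^l\nu_{2^l}^2\Big)^{1/2}\sqrt s.
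\]
By monotonicity, $\sum_l2^l\nu_{2^l}^2\le2\|\nu\|_2^2\le8$. This proves (iii).
\end{proof}

With Lemma~\ref{lem:code} established, the proofs of Theorem~\ref{thm:rip}(b) and Theorem~\ref{thm:upper} are complete.

\end{document}
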